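\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathcal T}
\newcommand{\w}[1]{\widehat{#1}}
\DeclareMathOperator{\var}{var}

\begin{document}
\title{On the best possible acceleration of empirical means\\ when the design density is unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\scshape Abstract:} Suppose that a function $\varphi$ of regularity $s$ is observed at $n$ independent points of $\R^d$, drawn from an unknown density of regularity $r$. For $r\ge s$ we prove that the minimax root mean squared error for estimating $\int\varphi$ is of exact order $n^{-\gamma}$, where
\[
\gamma=\min\left\{\frac12+\frac sd,\ \frac{2(s+r)(s+d)}{d\,(d+2s+2r)}\right\}.
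\]
This improves the rates of Delyon and Portier. In particular, the optimal Monte Carlo rate $n^{-1/2-s/d}$ can be reached without knowing the density as soon as $r\ge d/2$. For $d\ge3$ the formula remains true whenever $r>sd/(2d+4s)$. For $s\le1$ we find the minimax exponent for all $r>0$ and all $d$; it goes through infinitely many regimes as $r$ decreases to $0$.

\section{Introduction}

Suppose that $X_1,\dots,X_n$ are drawn independently from an unknown density $f$ on $\R^d$, and that a function $\varphi$ is observed, without noise, at these points only. When $\varphi$ has regularity $s$ and $f$ has regularity $r\ge s$, we construct weights $w_i$, depending only on the points, such that
\begin{equation}\label{main}
\sum_{i=1}^nw_i\varphi(X_i)-\int\varphi(x)dx=O_{\mathbb P}(n^{-\gamma}),\qquad
\gamma=\min\left\{\frac12+\frac sd,\ \frac{2(s+r)(s+d)}{d\,(d+2s+2r)}\right\},
\end{equation}
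and we prove that no estimator has a better uniform rate.

Delyon and Portier \cite{DP13} showed that weights built from a leave-one-out kernel estimator of $f$ can beat the root $n$ rate. For $r\ge s$, the error of their corrected estimator with bandwidth $h$ is
\begin{equation}\label{DP}
O_{\mathbb P}\big(n^{-1/2}h^s+h^r+n^{-1}h^{-d/2}+n^{-3/2}h^{-3d/2}\big).
\end{equation}
This is $o(n^{-1/2})$ only if $r>3d/4$, and it is never better than $n^{-1/2-s/(2s+d)}$. The published version \cite{DP16} drops the condition $r\ge s$ and adds limit theorems. Nonasymptotic bounds and Markovian designs are treated in \cite{CP} and \cite{ADP}. A different approach is to integrate a local polynomial fit, which gives $n^{-s/d}$ for H\"older integrands with no smoothness on $f$; see Holzmann and Meister \cite{HM}. When the law of the points is \emph{known}, the optimal rate is $n^{-1/2-s/d}$. This goes back to Bakhvalov \cite{Bak}, and it is attained with i.i.d.\ points by Krieg, Novak and Sonnleitner \cite{KNS} and, for $s\le1$, by Leluc, Portier, Segers and Zhuman \cite{LPSZ}. We are not aware of an earlier determination of the optimal rate when $f$ is unknown. Four points about (\ref{main}) deserve mention.

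\begin{enumerate}[(A)]
\item If $r\ge d/2$, ignoring $f$ costs at most a constant factor, whatever $s$. For $d\ge3$ this condition is also necessary. When $d=s=r=2$, the rate is $n^{-3/2}$, against $n^{-3/5}$ in (\ref{DP}) and $n^{-1}$ in \cite{HM}.

\item For $r\ge s$, root $n$ can be beaten if and only if $2(s+r)(2s+d)>d^2$. With Lipschitz $\varphi$ and $f$ in dimension $4$, for instance, neither \cite{DP16} nor \cite{HM} gives any acceleration, while the optimal rate is $n^{-5/8}$.

\item The condition $r\ge s$ can be relaxed to $r>sd/(2d+4s)$. For $s<d/2$, Formula (\ref{main}) is false below this threshold. We give a lower bound valid for all $(s,r,d)$, and we show that it is attained, up to logarithms, for every $r>0$ when $s\le1$.

\item Our estimator combines a control variate, as in \cite{Bak,KNS}, with bias corrections in the spirit of the truncated higher order influence functions of Robins, Li, Tchetgen and van der Vaart \cite{R08}. The lower bounds compare mixtures in which the design is correlated with the signal, as in \cite{R09}. Moment matching and cardinal polynomials are also used by Aronow and Lopatto \cite{AL} for variance estimation under rough designs. The difficulty specific to our problem is the absence of noise: the low frequencies of $\varphi$ itself have to play that role.
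\end{enumerate}

Section \ref{s2} contains the results behind (\ref{main}) and Section \ref{s3} deals with rougher designs. Section \ref{s4} says what remains open. All proofs are in Section \ref{s5}.

\section{Integral approximation by successive corrections}\label{s2}

Write $s=k+\alpha$ with $k$ an integer and $0<\alpha\le1$. The Nikol'ski ball $\mathcal H(s,M)$ consists of the functions whose weak derivatives satisfy
\[
\|\varphi^{(l)}\|_2\le M\quad(|l|\le k),\qquad
\|\varphi^{(l)}(\cdot+u)-\varphi^{(l)}\|_2\le M|u|^\alpha\quad(|l|=k,\ u\in\R^d).
\]
The H\"older ball $\mathcal C(s,M)$ is defined in the same way with the supremum norm. Our assumptions are uniform versions of those of \cite{DP13}, with $r>0$ any real number.
\begin{enumerate}[({A}1)]
\item The function $\varphi$ lies in $\mathcal H(s,M)$ and has a compact support $Q$.
\item The density $f$ lies in $\mathcal C(r,L)$.
\item One has $f\ge b>0$ on $Q$.
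\end{enumerate}
The minimax risk is
\[
\mathcal R_n=\inf_{\w I}\ \sup_{(\varphi,f)}\ \E\Big[\Big(\w I-\int\varphi\Big)^2\Big]^{1/2},
\]
where $\w I$ is any function of $(X_i,\varphi(X_i))_{i\le n}$ and the pair $(\varphi,f)$ satisfies (A1--A3). A \emph{linear rule} is an estimator $\sum_iw_i\varphi(X_i)$ whose weights depend only on the points and on $(d,s,r,L,b)$. In particular it does not use $Q$. We set
\[
\sigma=s/d,\qquad\rho=r/d,\qquad r_0=\frac{sd}{2d+4s}<\min\Big\{\frac s2,\frac d4\Big\}.
\]
The exponent $\gamma$ of (\ref{main}) equals $\sigma+1/2$ if and only if $r\ge d/2$.

Our estimator starts from two pilots $\w\varphi$ and $\w f$. With $g=1-f/\w f$,
\[
\int\varphi=\int\w\varphi+\int(\varphi-\w\varphi)\,\big(1+g+g^2+\cdots\big)\,\frac f{\w f}.
\]
We split each power of $g$ according to the scales of its factors. We keep the terms whose omission would cause too large a bias, and estimate them without bias from independent parts of the sample.

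\begin{theorem}\label{t1}
Under \emph{(A1--A3)}, there is a linear rule whose root mean squared error is at most
\begin{enumerate}[\rm(i)]
\item $Cn^{-\sigma-\min(\rho,1/2)}$, for all $s>0$ and $r>0$;
\item $Cn^{-\gamma}$, if $r>r_0$.
\end{enumerate}
The constant $C$ depends only on $(d,s,r,M,L,b)$.
\end{theorem}

In all lower bounds we assume that $b\le b_0(d,r,L)$, which ensures that the model is not empty. These bounds hold even if $\varphi$ is further restricted to $\mathcal C(s,M)$.

\begin{theorem}\label{t2}
If $s<d/2$, or $r\ge d/2$, or $d\ge3$, then $\mathcal R_n\ge cn^{-\gamma}$ for some $c>0$ and all large $n$.
\end{theorem}

\begin{remark}
If $r\ge s$, then $r>r_0$, and either $s<d/2$ or $r\ge d/2$. Hence $\mathcal R_n\asymp n^{-\gamma}$ in the whole range of \cite[Theorem 1]{DP13}. The same is true for every $s$ when $d\ge3$ and $r>r_0$, and for every $s$ when $d\le4$ and $r\ge1$.
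\end{remark}

\begin{remark}
The inequality $\gamma>1/2$ is equivalent to $2(s+r)(2s+d)>d^2$, which gives Point (B). When $s\le d/4$ this inequality implies $r>r_0$, so it then characterizes $\mathcal R_n=o(n^{-1/2})$ for every $r>0$. By (i), the condition $s+r>d/2$ is always sufficient.
\end{remark}

\begin{remark}
For $r_0<r<d/2$ the leading correction is computed on cells of volume $1/(nm)$. It leaves a bias of order $(nm)^{-\sigma-\rho}$ and has standard deviation of order $n^{-\sigma-1/2}m^{1/2}$. The best $m$ is a positive power of $n$, so most cells are empty. This is outside the regime $nh^d\to\infty$ that is needed in order to divide by a kernel estimator.
\end{remark}

\section{Integral approximation with a rough design}\label{s3}

When $f$ is rougher, clusters of $k+1$ close points matter for larger and larger $k$. For $z\ge1$ let
\[
Y(z)=\begin{cases}\big((1-r/s)z-1\big)_+&\text{if }s\le d/2,\\ z-1&\text{if }s>d/2,\end{cases}
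\qquad
\Psi_k(z)=2(\sigma+k\rho)z+k(z-1)+(1-2\sigma)Y(z).
\]
The function $\Psi_k$ is piecewise linear with positive slopes. For each integer $1\le k<d/(2r)$, let $z_k>1$ be the solution of $\Psi_k(z)=1+2\sigma$, and put
\[
\gamma^*=\min\Big\{\sigma+\frac12,\ \min_{1\le k<d/(2r)}(\sigma+k\rho)z_k\Big\}.
\]
Explicitly, $z_k=(k+2)/(k+1+2k\rho)$ if $s>d/2$, while for $r\le s\le d/2$,
\[
z_k=\min\left\{\frac{k+1+2\sigma}{k(1+2\rho)+2\sigma},\ \frac{k+2}{(k+1)(1+2\rho)-r/s}\right\}.
\]

\begin{theorem}\label{t3}
For all $d\ge1$, $s>0$ and $r>0$, there is $C$ such that $\mathcal R_n\ge n^{-\gamma^*}(\log n)^{-C}$ for large $n$. If $s\le1$, some linear rule has root mean squared error at most $n^{-\gamma^*}(\log n)^C$ under \emph{(A1--A3)}, for large $n$.
\end{theorem}

\begin{remark}
If $s<d/2$ and $r<r_0$, then $Y$ is positive at $z=\gamma/(\sigma+\rho)$, and so $\gamma^*<\gamma$. The threshold $r_0$ in Theorem \ref{t1} therefore cannot be lowered for these $s$.
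\end{remark}

\begin{remark}
Since $z_k\le1+1/k$, taking $k$ of order $r^{-1/2}$ gives $\gamma^*\le s/d+O(\sqrt r)$ as $r\to0$. Thus the exponent $s/d$ of \cite{HM} cannot be improved without smoothness of $f$, even for noiseless data. If $s<d/2$, root $n$ consistency itself is impossible for small $r$.
\end{remark}

\begin{remark}
Dimension one is special. For $d=s=1$, one has $\gamma^*=3/2$ if and only if $r\ge1/4$, whereas $\gamma=3/2$ requires $r\ge1/2$. Some restriction is thus necessary in Theorem \ref{t2}.
\end{remark}

\section{Concluding remarks}\label{s4}

Our results do not determine the minimax exponent for every $(s,r,d)$. Two cases are left, both with $s>1$: the case $r\le r_0$, and the case $d\le2$, $r<d/2$. There we only know the bounds of Theorems \ref{t1}--\ref{t3}, which place the exponent between $(s+r)/d$ and $\gamma^*$. We do not claim that $\gamma^*$ is the answer in these cases. The logarithms in Theorem \ref{t3} and adaptation to unknown $(s,r)$ are also open. Finally, our rules split the sample many times; they are designed to establish rates, and we make no claim about their constants.

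\section{Proofs}\label{s5}

Throughout, $n$ is large and the constants $c,C$ depend only on $(d,s,r,M,L,b)$. We use the Mecke formula for Poisson processes \cite[Chapter 4]{LP}.

\subsection{Proof of Theorem \ref{t1}}

Put $\kappa=\min\{1/5,(r\wedge1)/(2d)\}$, $K=\lceil1/\kappa\rceil$ and $\ell=\lceil s\vee r\rceil-1$.

\paragraph{Step 1: localization and splitting.}
Tile $\R^d$ with cubes of a fixed side, so small that $f$ varies by at most $b/2$ on each of them. On a tile that meets $Q$ we have $f\ge b/2$, so there are at most $C$ such tiles. On each tile $U$ we build an estimator $\w I_U$ of $\int_U\varphi$ that is linear in the values of $\varphi$ observed in $U$, and we set $\w I=\sum_U\w I_U$. Tiles that miss $Q$ contribute $0$. It is therefore enough to treat one tile $U$ on which $b/2\le f\le L$. Norms and inner products are now taken on $U$.

We may assume that we observe independent Poisson processes $N_\varphi,N_f,N_0,N_0',N_1,\dots,N_K$, each with intensity $\nu f$, where $\nu=n/(2K+8)$. Indeed, draw their sizes independently and fill them with consecutive observations. Return $0$ if more than $n$ observations are needed, which has probability at most $e^{-cn}$. Averaging over the sizes then gives a linear rule and does not increase the risk.

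Subdivide $U$ dyadically into \emph{base cubes} of volume in $[1/n,2^d/n)$. The cubes of level $j\ge0$ are obtained by cutting each base cube into $m_j=2^{jd}$ equal cubes. Let $S_j^q$ be the space of functions that are polynomials of degree at most $q$ on each cube of level $j$, with $S_{-1}^q=\{0\}$. Let $\Pi_j^q$ be the orthogonal projection on $S_j^q$, and $D_j^q=\Pi_j^q-\Pi_{j-1}^q$. These operators act separately on each base cube and are uniformly bounded on $L_\infty$. Their kernels have squared $L_2$ norm at most $Cnm_j$ in each variable.

\paragraph{Step 2: the pilots.}
Lemma \ref{pilot} provides $\w\varphi\in S_0^\ell$, built from $N_\varphi$, such that $u=\varphi-\w\varphi$ satisfies $\E\|u\|_2^2\le Cn^{-2\sigma}$. Let $\w f$ be the histogram of $N_f/\nu$ on dyadic subcubes of $U$ of volume of order $n^{-1/2}$, truncated to $[b/2,L]$. Put
\[
g=1-f/\w f,\qquad\Gamma=1+n^\sigma\|u\|_2,\qquad\Lambda=1+n^\kappa\|g\|_\infty.
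\]
The histogram has bias $O(n^{-(r\wedge1)/(2d)})$ and, by Bernstein's inequality, uniform fluctuations of order $n^{-1/4}\log n$ in every $L_p$. So each moment of $\Lambda$ is bounded. Moreover $\Gamma$ and $\Lambda$ are independent and $\E\Gamma^2\le C$.

Let $\beta_0=n^{-\kappa}$ and $\beta_j=(nm_j)^{-\rho}\le n^{-\kappa}$ for $j\ge1$. On each base cube, $\w\varphi$ is a polynomial and $\w f$ is constant. Lemma \ref{approx} and Taylor's formula thus give, for $j\ge0$,
\begin{equation}\label{app}
\|u-\Pi^\ell_{j-1}u\|_2\le C\Gamma(nm_j)^{-\sigma},\qquad\|g-\Pi_{j-1}^\ell g\|_\infty\le C\Lambda\beta_j.
\end{equation}
From now on expectations are conditional on the pilots, until we integrate them out in (\ref{risk}). The signed measures $\w g_i=dx-N_i/(\nu\w f)$ are independent with mean $g\,dx$. If $F$ is supported in one base cube, then
\begin{equation}\label{cost}
\E\Big(\int F\,d\w g_i\Big)^2+\E\Big(\frac1\nu\int F\,dN_0\Big)^2\le\frac Cn\int F^2,
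\end{equation}
since both the variances and the squared means obey this bound.

\paragraph{Step 3: a tree of corrections.}
Each node of the tree is a function $e$, with four deterministic attributes: an order $k\le K$, a level $h$, a size $\beta(e)$ and a cost $v(e)$. The root is $e=1$, with $k=h=0$ and $\beta=v=1$. Let $q_k=(K+k)\ell$. A node $e$ of order $k<K$ and level $h$ has the following children, of order $k+1$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|c|c|c}
&child&level&size&cost\\\hline
stay, $0\le t<h$&$e\,D_t^\ell g$&$h$&$\beta(e)\beta_t$&$v(e)m_t$\\
move, $j\ge0$&$D_j^{q_{k+1}}\big(e\,(g-\Pi_{h-1}^\ell g)\big)$&$j$&$\beta(e)\beta_{j\vee h}$&$v(e)m_j$
\end{tabular}
\end{center}
The children of $e$ add up to $eg$ in $L_2$. Define $\w e$ by the same recursion, with $g$ replaced by $\w g_i$ in the $i$-th generation. We claim that a node of order $k$ and level $h$ satisfies:
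\begin{enumerate}[(a)]
\item $e\in S_h^{q_k}$, and $e$ is orthogonal to $S_{h-1}^{(K+1-k)\ell}$;
\item $\|e\|_\infty\le C\Lambda^k\beta(e)$;
\item $\E\w e=e$ and $\sup_x\E\,\w e(x)^2\le Cv(e)$.
\end{enumerate}
We argue by induction. Property (a) is clear after a move. A stay multiplies $e$ by an element of $S_{h-1}^\ell$, which raises the degree and lowers the degree of orthogonality by at most $\ell$.

Property (b) follows from (\ref{app}) for stays and for moves with $j\le h$. For a move with $j>h$, work on a cube of level $j-1$ and replace $g$ by a Taylor polynomial, with an error at most $C\beta_j$. The resulting product is a polynomial of degree at most $q_{k+1}$, which $D_j^{q_{k+1}}$ annihilates.

In (c), unbiasedness follows from independence. The estimated child at $x$ equals $\int F_x\,d\w g_{k+1}$. Here $F_x=\w e(x)\mathsf k(x,\cdot)$ for a stay and $F_x=(\mathrm{Id}-\Pi_{h-1}^\ell)(\w e\,\mathsf k(x,\cdot))$ for a move, where $\mathsf k$ is the kernel of the relevant operator $D$. Hence $\E\|F_x\|_2^2$ is at most $Cnv(e)m_t$ or $Cnv(e)m_j$ respectively, and (\ref{cost}) applies.

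By (a), (b) and (\ref{app}),
\begin{equation}\label{bias}
|\langle u,e\rangle|\le C\Gamma\Lambda^ka(e),\qquad\text{where }a(e)=\beta(e)(nm_h)^{-\sigma}\le n^{-\sigma-k\kappa}.
\end{equation}

\paragraph{Step 4: the estimator.}
Let $\T$ be a finite set of nodes of order less than $K$ that contains the root and the parent of each of its other elements. Let $\partial\T$ be the set of children of elements of $\T$ that are not in $\T$. Define
\[
\w I_U=\int_U\w\varphi+\sum_{e\in\T}Z_e,\qquad Z_e=\frac1\nu\int_U\frac{u\,\w e}{\w f}\,dN_0.
\]
Then $\E Z_e=\langle u,(1-g)e\rangle$, and by telescoping
\[
1-(1-g)\sum_{e\in\T}e=\sum_{e\in\partial\T}e.
\]
Distinct base cubes contribute independently to $Z_e$. So (\ref{cost}) and (c) give $\var Z_e\le Cv(e)\|u\|_2^2/n$. Using (\ref{bias}) and integrating out the pilots, we obtain
\begin{equation}\label{risk}
\E\Big[\Big(\w I_U-\int_U\varphi\Big)^2\Big]^{1/2}\le Cn^{-\sigma-1/2}\sum_{e\in\T}v(e)^{1/2}+C\sum_{e\in\partial\T}a(e).
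\end{equation}

\paragraph{Step 5: proof of (i).}
Let $\T$ consist of the $K$ nodes of order less than $K$ obtained by moves to level $0$ only. They have cost $1$. The second sum in (\ref{risk}) is at most $C\sum_{j\ge1}(nm_j)^{-\sigma-\rho}+n^{-\sigma-K\kappa}$. Since $K\kappa\ge1$, this proves (i), and also (ii) when $\rho\ge1/2$.

\paragraph{Step 6: proof of (ii) when $\rho<1/2$.}
Put $\tau=(1-2\rho)/(1+2\sigma+2\rho)\in(0,1)$, so that
\[
\gamma=(\sigma+\rho)(1+\tau)=\sigma+\frac12-\frac\tau2.
\]
The condition $r>r_0$ is equivalent to the first of the inequalities
\begin{equation}\label{r0}
\sigma\tau<\rho(1+\tau)<2\rho.
\end{equation}
Fix a small $\varepsilon>0$. We put in $\T$ the root, its children with $m_j\le n^\tau$, and recursively every child $e$ of order at least $2$ of a retained node such that $a(e)>n^{-\gamma-\varepsilon}$. By (\ref{bias}), retained nodes have order less than $K$. Their indices are $O(\log n)$, so there are at most $(\log n)^C$ of them.

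The nodes of order at most one contribute geometric sums to (\ref{risk}), of total order $n^{-\gamma}$. A move to level $j$ has $a\le m_j^{-\sigma}$. Hence the rejected children of any retained node other than the root contribute at most $Cn^{-\gamma-\varepsilon}\log n$ in total. It only remains to show that
\begin{equation}\label{claim}
v(e)\le n^{\tau-\varepsilon}\qquad\text{for every }e\in\T\text{ of order at least }2.
\end{equation}

Call a step from a node to a child \emph{large} if it multiplies the size by $\beta_i$ with $i\ge1$. Such a step multiplies the cost by at most $m_i$. The other steps change neither the level nor the cost. The first large step is a move from level $0$ to some level $i\ge1$. Write $v=v(e)$, and count the large steps leading to $e$.
\begin{itemize}
\item With none, $v=1$.
\item With one, $v=m_i$ and $a(e)\le n^{-\sigma-\rho-\kappa}v^{-\sigma-\rho}$.
\item With two, $v=m_im_j$, where $j$ is the index of the second one. If this step is a stay, or a move with $j\ge i$, then
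\[
a(e)\le n^{-\sigma-2\rho}v^{-\rho}m_{i\vee j}^{-\sigma}.
\]
If it is a move with $j<i$, then $a(e)\le n^{-\sigma-2\rho}m_i^{-2\rho}m_j^{-\sigma}$. In both cases $a(e)\le n^{-\sigma-2\rho}v^{-\mu}$, with $\mu=\min\{2\rho,\rho+\sigma/2\}$.
\item With three or more, $a(e)\le n^{-\sigma-3\rho}v^{-\rho}$.
\end{itemize}
In the last three cases the bound has the form $n^{-A}v^{-A'}$ with $A'>0$ and $A+A'\tau>\gamma$. This is obvious for one large step and follows from (\ref{r0}) for two or more. If $\varepsilon$ is small enough, $a(e)>n^{-\gamma-\varepsilon}$ therefore forces (\ref{claim}).\qed

\subsection{Proof of Theorem \ref{t2}}

Steps 1 to 4 are written for an arbitrary fixed integer $k\ge1$, because they also serve for Theorem \ref{t3}.

\paragraph{Step 1: blocks.}
If $b$ is small enough, a dilated smooth bump provides a density $f_0\in\mathcal C(r,L/2)$ that equals a constant $c_0\ge2b$ on a cube $U$. Cut $U$ into $\asymp n$ equal blocks of side $h_0\asymp n^{-1/d}$. Outside $U$ we take $f=f_0$ and $\varphi=0$. On each block, identified with $[0,1]^d$, we take
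\[
f=c_0F,\qquad\varphi=c\,h_0^s\Phi,
\]
where the pairs $(F,\Phi)$ are random and i.i.d.\ over the blocks.

First let $F=1$, and let $\Phi$ be a fixed smooth nonnegative bump with a uniform random sign. Each block is empty with probability at least $c$, and the signs of the empty blocks are independent of the data. The expected posterior variance of $\int\varphi$ is thus at least $cnh_0^{2(s+d)}$. This gives Bakhvalov's bound
\begin{equation}\label{bak}
\mathcal R_n\ge cn^{-\sigma-1/2},
\end{equation}
and settles the case $r\ge d/2$.

\paragraph{Step 2: two priors.}
Let $A_0=[1/4,1/2]^d$ and $\epsilon=2^{-J}$ with $J\ge2$. The letter $B$ denotes a dyadic subcube of $A_0$ of side $\epsilon$, and $B_j$ is its ancestor of side $2^{-j}$, for $2\le j\le J$. Fix $w\in C_c^\infty((0,1)^d)$ with $|w|\le1$, $\int w=0$ and $\int w^{k+1}\ne0$, and let $w_B$ be its rescaling to $B$. Fix $\chi\in C_c^\infty((-1,2)^d)$ equal to $1$ on $[0,1]^d$. Its rescaling $\chi_A$ to a cube $A$ equals $1$ on $A$ and vanishes outside the concentric cube $3A$.

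Put $\alpha_j=j^{-2}2^{-js}$. Let $(\phi_\iota)$ be the family of \emph{masks}, made of the functions
\[
\alpha_j\chi_A\quad(A\subset A_0\text{ dyadic of side }2^{-j},\ 2\le j\le J)\qquad\text{and}\qquad2^{-|l|}x^l\chi_{A_0}(x)\quad(l\in\mathbb N^d).
\]
Fix an integer $2\le y\le J$, put $\delta=c(h_0\epsilon)^r$, and define
\[
F=1+\delta\sum_B\eta_Bw_B,\qquad
\Phi=\sum_\iota\xi_\iota\phi_\iota+\alpha_y\sum_{A\text{ of side }2^{-y}}\xi'_A\chi_A+\epsilon^s\sum_B\sum_{i=0}^k\zeta_{B,i}w_B^{i+1},
\]
where $A$ runs over dyadic subcubes of $A_0$. All coefficients lie in $[-1,1]$. Then $\int F=1$, $1/2\le F\le3/2$, and the H\"older norm of order $s$ of $\Phi$ is at most $C$. So (A1--A3) hold, with $\varphi\in\mathcal C(s,M)$, if $c$ is small.

Let $p$ be a smooth density supported in $[-1,1]$ with finite Fisher information. Under the first prior $\Q_0$, all coefficients are independent, the $\eta_B$ are uniform, and the others have density $p$. We write $\E_0$ for the corresponding expectation. The vector $\omega_B=(\zeta_{B,0},\dots,\zeta_{B,k},\xi'_{B_y})$ has density $\mathsf p=p^{\otimes(k+2)}$. For a constant vector $V$ and a smooth function $G$ of the coefficients, integration by parts gives
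\begin{equation}\label{ipp}
-\E_0\big[G\;V\cdot\nabla\mathsf p(\omega_B)\big]=\tfrac12\E_0\big[\mathsf p(\omega_B)\,V\cdot\nabla_{\omega_B}G\big].
\end{equation}

Choose polynomials $\psi_0,\dots,\psi_{k+1}$ such that $\E[\psi_i(\eta)\eta^q]=1_{i=q}$ for $0\le i,q\le k+1$, when $\eta$ is uniform on $[-1,1]$. Let
\[
\theta=0,\qquad\text{or}\qquad\theta=\frac{\epsilon^s}{\delta\alpha_y}\ \text{ provided that this is at most }1.
\]
Define $V(\eta)\in\R^{k+2}$ by
\[
V_i(\eta)=(-\delta)^i\psi_{k-i}(\eta)\quad(0\le i\le k),\qquad V_{k+1}(\eta)=-\theta\psi_{k+1}(\eta).
\]
The second prior is
\[
d\Q_1=\prod_B(1+U_B)\,d\Q_0,\qquad U_B=-c_1V(\eta_B)\cdot\nabla\mathsf p(\omega_B),
\]
where the constant $c_1>0$ is so small that $|U_B|\le1/2$.

Given $(\xi,\xi')$, the $U_B$ are independent under $\Q_0$. They are also centered: the first $k+1$ terms integrate to $0$ in $\zeta_B$, and $\E\psi_{k+1}(\eta)=0$. So $\Q_1$ is a probability, and $(\xi,\xi')$ has the same law under both priors. By (\ref{ipp}), the mean of $\zeta_{B,i}$ changes by
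\[
\tfrac12c_1\E_0[\mathsf p]\,\E V_i(\eta)=\tfrac12c_1\E_0[\mathsf p](-\delta)^k1_{i=k}.
\]
Since $\int w^{k+1}\neq0$, the two prior means of $\int\varphi$ differ by an amount of order
\[
\Delta=n^{-\sigma}\epsilon^s\delta^k.
\]
Both prior variances of $\int\varphi$ are at most $Cn^{-1-2\sigma}$, by independence of the blocks.

Replace the sample by a Poisson process with intensity $2nf$. It contains at least $n$ points except with exponentially small probability, so any estimator can be applied to it. Blocks are now independent. Let $\mathcal D$ be the chi-square divergence between the laws of the data of one block under $\Q_1$ and $\Q_0$. If $\mathcal D\le c_2/n$ with $c_2$ small, the laws of the full data are within $1/4$ in total variation. Chebyshev's inequality and the method of two fuzzy hypotheses \cite[Section 2.7.4]{Tsy} then give
\begin{equation}\label{test}
\mathcal D\le c_2/n\quad\text{and}\quad n^{\sigma+1/2}\Delta\to\infty\qquad\Longrightarrow\qquad\mathcal R_n\ge c\Delta.
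\end{equation}

\paragraph{Step 3: comparison for fixed points.}
The points of one block form a Poisson process with intensity $\lambda F$, where $\lambda\asymp1$. As $\int F=1$, the law of the data on the event that there are $N$ points is $e^{-\lambda}\lambda^N(N!)^{-1}dx\,\mathsf M_t^x$, where $x=(x_1,\dots,x_N)$ and
\[
\mathsf M_t^x(H)=\E_{\Q_t}\Big[H\big(\Phi(x_1),\dots,\Phi(x_N)\big)\prod_{l}F(x_l)\Big],\qquad t=0,1.
\]
Take $H\in C_c^\infty(\R^N)$ and write $\|H\|^2=\E_0H^2\le2^N\mathsf M_0^x(H^2)$. Integrating out the $\eta_B$ gives
\[
\mathsf M_0^x(H)=\E_0\Big[H\prod_B\pi_B\Big],\qquad
\mathsf M_1^x(H)=\E_0\Big[H\prod_B\big(\pi_B-c_1\overline V_B\cdot\nabla\mathsf p(\omega_B)\big)\Big],
\]
where
\[
\pi_B=\E\prod_{x_l\in B}F(x_l),\qquad\overline V_B=\E\Big[V(\eta_B)\prod_{x_l\in B}F(x_l)\Big].
\]
Each factor in $\mathsf M_1^x$ lies between $\pi_B/2$ and $3\pi_B/2$.

Let $N_B$ be the number of points in $B$. Write $w_l=w_B(x_l)$, and let $\mathsf e_q$ be the $q$-th elementary symmetric polynomial of $(w_l)_{x_l\in B}$. Then $\prod_{x_l\in B}F(x_l)=\sum_q(\delta\eta_B)^q\mathsf e_q$, so the choice of the $\psi_i$ gives $|\overline V_B|\le C2^{N_B}\delta^k$. If $N_B\le k+1$, we have exactly
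\[
\overline V_{B,i}=(-1)^i\delta^k\mathsf e_{k-i}\quad(i\le k),\qquad\overline V_{B,k+1}=-\theta\delta^{k+1}\mathsf e_{k+1}.
\]
Consider the shifts $\Delta_l^B=\overline V_B\cdot\nabla_{\omega_B}\Phi(x_l)$, $1\le l\le N$. For $x_l\in B$, the sum $\sum_{i=0}^k(-w_l)^i\mathsf e_{k-i}$ is the $k$-th elementary symmetric polynomial of the variables other than $w_l$. Consequently
\begin{equation}\label{shift}
\Delta_l^B=\begin{cases}0&\text{if }N_B\le k,\\[2pt]
\epsilon^s\delta^k\,\mathsf e_{k+1}\,\big(1_B(x_l)-1_{\theta\ne0}\,\chi_{B_y}(x_l)\big)&\text{if }N_B=k+1.\end{cases}
\end{equation}
When $\theta=0$ we also have $|\Delta^B_l|\le C2^N\epsilon^s\delta^k1_B(x_l)$, whatever $N_B$.

Call $B$ \emph{crowded} if $N_B\ge k+1$. If $B$ is not crowded, then $\overline V_{B,k+1}=0$, and the other factors do not involve $\zeta_B$. By (\ref{ipp}) and (\ref{shift}), the factor of $B$ in $\mathsf M_1^x$ may then be replaced by $\pi_B$. Telescoping over the remaining factors,
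\[
\mathsf M_1^x(H)-\mathsf M_0^x(H)=-c_1\sum_{B\text{ crowded}}\E_0\big[H\,G_B\,\overline V_B\cdot\nabla\mathsf p(\omega_B)\big],
\]
where $0\le G_B\le C^N$ and $G_B$ depends on neither $\xi$ nor $\zeta_B$. Each term is at most $C^N\delta^k\|H\|$ in absolute value.

There is a better bound if $\theta=0$, or if $B$ is the only crowded cube. In both cases $G_B$ is constant in the direction $\overline V_B$. By (\ref{ipp}), the term of $B$ equals $\frac12c_1\E_0[\mathsf p(\omega_B)G_B\sum_l\Delta_l^B\partial_lH]$. Suppose that a finite combination of masks interpolates the shifts:
\begin{equation}\label{interp}
\sum_\iota t_\iota\phi_\iota(x_l)=\Delta_l^B,\qquad1\le l\le N.
\end{equation}
Then $\sum_l\Delta_l^B\partial_lH=\sum_\iota t_\iota\partial_{\xi_\iota}H$. We integrate by parts again, now in the $\xi_\iota$. As $p$ has finite Fisher information, the term is at most $C^N\|H\|\sum_\iota|t_\iota|$.

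Let $\Theta_B=\delta^k$ in general. In the two cases above, let $\Theta_B$ be the minimum of $\delta^k$ and of the infimum of $\sum_\iota|t_\iota|$ under (\ref{interp}). By duality in $L_2(\mathsf M_0^x)$, we have proved that
\[
\int\Big(\frac{d\mathsf M_1^x}{d\mathsf M_0^x}-1\Big)^2d\mathsf M_0^x\le C^N\max_{B\text{ crowded}}\Theta_B^2.
\]
A weight $C^N$ only changes the intensity of a Poisson process, up to a constant factor. Hence
\begin{equation}\label{chi}
\mathcal D\le C\,\mathbf E\max_{B\text{ crowded}}\Theta_B^2,
\end{equation}
where $\mathbf E$ refers to a homogeneous Poisson process on $[0,1]^d$ with bounded intensity.

\paragraph{Step 4: interpolation by bumps.}
We take $y=2$ when $\theta=0$. The probability that there are two crowded cubes, or that some $3B$ contains at least $k+2$ points, is at most $C(\epsilon^{2kd}+\epsilon^{(k+1)d})\le C\epsilon^{(k+1)d}$. On this event we use $\Theta_B\le\delta^k$.

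Otherwise there is at most one crowded cube $B$, and it has $k+1$ points. Let $j\in[y,J]$ be the smallest index such that $3B_j$ contains no other point. Then $1_B=\chi_{B_j}$ at all the points, and (\ref{shift}) gives $\Theta_B\le2\epsilon^s\delta^k/\alpha_j$. If $j=y$ and $\theta\neq0$, it even gives $\Theta_B=0$. A given value $j>y$ requires a further point in $3B_{j-1}$, so it occurs with probability at most $C\epsilon^{kd}2^{-jd}$. The value $j=y=2$ occurs with probability at most $C\epsilon^{kd}$. Therefore
\begin{equation}\label{chiA}
\mathcal D\le C\delta^{2k}\epsilon^{kd+2s}\sum_{j=y}^Jj^42^{(2s-d)j},
\end{equation}
where the term $j=J$ also accounts for the exceptional event. With $k=1$, $\theta=0$ and $s<d/2$, this yields
\begin{equation}\label{chiB}
\mathcal D\le C\delta^2\epsilon^{d+2s}.
\end{equation}

\paragraph{Step 5: interpolation by polynomials.}
We prove (\ref{chiB}) for $k=1$, $\theta=0$, $d\ge3$ and any $s$. For a polynomial $P=\sum_lP_lx^l$, let $\|P\|_*=\sum_l2^{|l|}|P_l|$. This norm is submultiplicative. The function $P\chi_{A_0}$ is a combination of masks whose coefficients have $\ell_1$ norm $\|P\|_*$. We use the polynomials $P_{x_0;x_1}$ and $P_{x_0;x_1,x_2}$ of Lemma \ref{poly}, together with the formula $\mathbf E\prod_l\psi(x_l)=\exp(\lambda'\int(\psi-1))$, where $\lambda'$ is the intensity.

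Suppose that $B$ contains exactly two points, say $x_1$ and $x_2$. By (\ref{shift}), the shifts are interpolated by
\[
\epsilon^s\delta\,w_1w_2\,\chi_{A_0}\prod_{l\ge3}(1-P_{x_l;x_1,x_2}).
\]
By Lemma \ref{poly}, $\int(1+\|P_{x;x_1,x_2}\|_*)^2dx\le C$ uniformly in $x_1,x_2$. By the Mecke formula, such cubes contribute to (\ref{chi}) at most $C\epsilon^{2s}\delta^2\sum_B|B|^2\le C\delta^2\epsilon^{d+2s}$.

Suppose that $B$ contains at least three points. For each of them, say $x_1$, choose two others in $B$, say $x_2$ and $x_3$. The polynomial $P_{x_1;x_2,x_3}\prod_{l\ge4}P_{x_1;x_l}$ equals $1$ at $x_1$ and vanishes at all the other points. We interpolate the shifts by a combination of these polynomials, with coefficients at most $C2^N\epsilon^s\delta$. Since $d\ge3$, we have $\int\|P_{x_1;x}\|_*^2dx\le C$. Summing over triples and using the Mecke formula, such cubes contribute at most
\[
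C\epsilon^{2s}\delta^2\sum_B\int_{B^3}\|P_{x_1;x_2,x_3}\|_*^2\,dx_1dx_2dx_3\le C\epsilon^{2s}\delta^2\epsilon^d\epsilon^{d-5/2}\le C\delta^2\epsilon^{d+2s}.
\]

\paragraph{Step 6: conclusion.}
Let $r<d/2$, and let $\tau$ be as in the proof of Theorem \ref{t1}, so that $2\rho(1+\tau)+(1+2\sigma)\tau=1$. Take $k=1$, $\theta=0$ and $\epsilon^{-d}\asymp C_3n^\tau$ with $C_3$ a large constant. Then (\ref{chiB}) gives $\mathcal D\le c_2/n$. Moreover $\Delta\asymp n^{-(\sigma+\rho)(1+\tau)}=n^{-\gamma}$ and $\gamma<\sigma+1/2$. We conclude by (\ref{test}).\qed

\subsection{Proof of Theorem \ref{t3}}

\paragraph{Step 1: the lower bound.}
By (\ref{bak}), we may assume that $\gamma^*=(\sigma+k\rho)z_k<\sigma+1/2$ for some $k$. We use the priors above with $\epsilon^{-d}\asymp n^{z-1}$, where $z=z_k+C_4\log\log n/\log n$.

If $s>d/2$, take $\theta=0$. If $s\le d/2$, let $y$ be the largest integer such that $J^22^{ys}\epsilon^s\le\delta$. If $y\ge2$, the nonzero value of $\theta$ is allowed and we use it. If not, we take $\theta=0$ and reset $y=2$. Either way, $2^{yd}\ge n^{Y(z)}(\log n)^{-C}$.

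In all cases the sum in (\ref{chiA}) is at most $n^{-(1-2\sigma)Y(z)}(\log n)^C$, and so
\[
\mathcal D\le n^{2\sigma-\Psi_k(z)}(\log n)^C.
\]
Here $C$ does not depend on $C_4$ once $n$ is large. Since $\Psi_k(z_k)=1+2\sigma$ and $\Psi_k$ has positive slopes, $\mathcal D=o(1/n)$ if $C_4$ is large enough. Finally $\Delta\asymp n^{-(\sigma+k\rho)z}$, and (\ref{test}) gives the lower bound.

\paragraph{Step 2: corrections by differences.}
Let $s\le1$. If $r>s$, then $\gamma^*\le\gamma$ and Theorem \ref{t1} applies. Assume therefore that $r\le s$. We keep Steps 1 and 2 of the proof of Theorem \ref{t1}. Now $\ell=0$, and we omit the superscripts.

A node $e$ now carries a list of indices $t_1,t_2,\dots$, one for each factor $D_tg$ that it contains. Its order is the length of the list and its level is $h=\max_it_i$. We set
\[
\beta(e)=\prod_i\beta_{t_i},\qquad v(e)=\prod_im_{t_i},\qquad a(e)=\beta(e)(nm_h)^{-\sigma}.
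\]
The root is $e=1$, with level $0$ and an empty list. Every node defined below lies in the range of $D_h$, and is obtained from $1$ by multiplications by functions $\pm D_tg$ and by projections. As before, $\w e$ is obtained by using a different $\w g_i$ in each factor. Properties (b) and (c) and the bound (\ref{bias}) thus remain true. We let $\T$ consist of the root and, recursively, of the children of retained nodes such that $a(e)>n^{-\gamma^*}$. Retained nodes have order less than $K$, and there are at most $(\log n)^C$ of them.

If $h=0$, we define $Z_e$ as before. Then $\E Z_e=\langle u,\mu_e\rangle$ with $\mu_e=(1-g)e$, and $e-\mu_e$ is the sum of the children $eD_tg$, $t\ge0$.

If $h\ge1$, we choose a level $y<h$ as follows. When $\sigma>1/2$, we take $y=h-1$. When $\sigma\le1/2$, we take the smallest $y\in\{0,\dots,h-1\}$ such that
\begin{equation}\label{y}
(nm_y)^{-\sigma}\beta_h\,\beta(e)\le n^{-\gamma^*},
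\end{equation}
and $y=h-1$ if there is none. With $\mathsf k_y$ the kernel of $\Pi_y$, put
\[
Z_e=\frac1{\nu^2}\iint\frac{\w e(x)}{\w f(x)^2}\,\mathsf k_y(x,x')\,\big(u(x)-u(x')\big)\,N_0(dx)N_0'(dx').
\]
By independence of the base cubes and two applications of (\ref{cost}),
\begin{equation}\label{vard}
\var Z_e\le Cn^{-1}v(e)\,m_y\|u-\Pi_yu\|_2^2\le C\Gamma^2n^{-1-2\sigma}v(e)\,m_y^{1-2\sigma}.
\end{equation}
Write $g_y=\Pi_yg=\sum_{t\le y}D_tg$. Since $\Pi_ye=0$, we have $\E Z_e=\langle u,\mu_e\rangle$ with
\[
\mu_e=(1-g)\big((1-g_y)e+\Pi_y(eg)\big).
\]
For $t\ne h$, the product $eD_tg$ lies in the range of $D_{t\vee h}$. Hence $eg=F+\sum_{t\ge0}D_{t\vee h}(eD_tg)$, where $F=\Pi_{h-1}(eD_hg)$. It follows that
\[
e-\mu_e=g_ye+(1-g_y)\sum_{t\ge0}D_{t\vee h}(eD_tg)+R_e,\qquad R_e=(1-g_y)F-(1-g)\Pi_yF.
\]
We expand $g_y$ in the first two terms. This defines children
\[
eD_{t'}g,\qquad D_{t\vee h}(eD_tg),\qquad-D_{t'}g\cdot D_{t\vee h}(eD_tg)\qquad(t'\le y,\ t\ge0).
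\]
If $y=h-1$, then $R_e=\sum_{t\ge h}FD_tg$, and these terms are further children, with new indices $h$ and $t$. If $y<h-1$, then (\ref{y}) holds. Since $\Pi_yR_e=0$ and $\|R_e\|_\infty\le C\Lambda^K\beta_h\beta(e)$, we then get $|\langle u,R_e\rangle|\le C\Gamma\Lambda^Kn^{-\gamma^*}$.

Let $\w I_U=\int_U\w\varphi+\sum_{e\in\T}Z_e$. By telescoping, $1-\sum_\T\mu_e$ is the sum of the rejected children and of the remainders $R_e$ with $y<h-1$. By (\ref{bias}), and because $a$ decays geometrically in $t$, the conditional bias is at most $\Gamma\Lambda^{K+1}n^{-\gamma^*}(\log n)^C$.

\paragraph{Step 3: the variance.}
Let $G=1+2\sigma-2\gamma^*\ge0$. Nodes of level $0$ have cost $1$. In view of (\ref{vard}), it remains to prove that every $e\in\T$ of level $h\ge1$ satisfies
\begin{equation}\label{goal}
v(e)\,m_y^{1-2\sigma}\le Cn^G.
\end{equation}
We use the following consequence of the definition of $\gamma^*$. For $k\ge1$ and $z\ge1$,
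\begin{equation}\label{dag}
(\sigma+k\rho)z\le\gamma^*\quad\Longrightarrow\quad k(z-1)+(1-2\sigma)Y(z)\le G.
\end{equation}
Indeed, if $k\rho\ge1/2$ the premise forces $z=1$. Otherwise it forces $z\le z_k$. The function $k(z-1)+(1-2\sigma)Y(z)$ is nondecreasing because $\sigma\le1$, and at $z_k$ it equals $1+2\sigma-2(\sigma+k\rho)z_k\le G$.

Let $k\ge1$ be the number of positive indices of $e$. Write $v(e)=n^{kX}$ and $m_h=n^H$, so that $0<X\le H$. Since $e$ is retained, $\sigma(1+H)+k\rho(1+X)<\gamma^*$. Hence (\ref{dag}) applies to $z=1+X$. If $\sigma>1/2$, it gives
\[
kX+(1-2\sigma)H\le(k+1-2\sigma)X\le G,
\]
which is (\ref{goal}). If $\sigma\le1/2$ and $y=0$, it gives $kX\le G$, which is again (\ref{goal}).

Finally let $\sigma\le1/2$ and $y\ge1$, and write $m_{y-1}=n^T$, so that $T\le H$. We must show that $kX+(1-2\sigma)T\le G$. As (\ref{y}) fails at $y-1$,
\begin{equation}\label{fail}
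\sigma(1+T)+\rho(1+H)+k\rho(1+X)<\gamma^*.
\end{equation}
If $T\ge X$, put $X'=(kX+T)/(k+1)\le T$. Then (\ref{fail}) gives $(\sigma+(k+1)\rho)(1+X')<\gamma^*$. So (\ref{dag}), applied with $k+1$, gives $kX+T\le G$.

If $T<X$, put $z=\gamma^*/(\sigma+k\rho)>1$ and $z'=\gamma^*/(\sigma+(k+1)\rho)$. The point $(1+X,1+T)$ lies in the polygon
\[
\{(a_1,a_2):\ 0\le a_2\le a_1\le z,\quad(k+1)\rho a_1+\sigma a_2\le\gamma^*\}.
\]
On this polygon, $k(a_1-1)+(1-2\sigma)(a_2-1)$ is largest at one of the vertices $(z,(1-r/s)z)$ and $(z',z')$. At the first, it is at most $G$ by (\ref{dag}). At the second, it is at most $(k+1)(z'-1)_+$, which is at most $G$ by (\ref{dag}) with $k+1$. This proves (\ref{goal}). Integrating out the pilots completes the proof.\qed

\subsection{Some lemmas}

\begin{lemma}\label{approx}
Let $\varphi\in\mathcal H(s,M)$ and $\ell\ge\lceil s\rceil-1$. For a cube $A$, let $P_A$ be the $L_2(A)$ projection on the polynomials of degree at most $\ell$. For any family of disjoint cubes of side $h$,
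\[
\sum_A\|\varphi-P_A\varphi\|^2_{L_2(A)}\le Ch^{2s}.
\]
\end{lemma}

\begin{proof}
Write $s=k+\alpha$. Choose $P$ of degree at most $k$ such that all derivatives of $\varphi-P$ of order at most $k$ have mean zero on $A$. We apply Poincar\'e's inequality $k$ times, and then bound the variance of $\varphi^{(l)}$ on $A$ by its increments. This gives
\[
\|\varphi-P\|_{L_2(A)}^2\le Ch^{2k-d}\sum_{|l|=k}\int_{|u|\le h\sqrt d}\int_A|\varphi^{(l)}(x+u)-\varphi^{(l)}(x)|^2dx\,du.
\]
It remains to sum over $A$.
\end{proof}

The next lemma is a version, for our function class, of the recovery results in \cite{KNS}.

\begin{lemma}\label{pilot}
In the setting of Step 1 of the proof of Theorem \ref{t1}, there is $\w\varphi\in S_0^\ell$, linear in the values of $\varphi$ at the points of $N_\varphi$ in $U$, such that $\E\|\varphi-\w\varphi\|^2_{L_2(U)}\le Cn^{-2\sigma}$.
\end{lemma}

\begin{proof}
Fix a unisolvent set for the polynomials of degree at most $\ell$ in $(0,1)^d$. Surround its points by disjoint boxes, so small that the Lagrange polynomials stay uniformly bounded when each point moves in its box. Call a dyadic cube \emph{full} if each of the boxes, rescaled to this cube, contains a point of $N_\varphi$.

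Let $A^0$ be a base cube and $A^0\subset A^1\subset\dots\subset U$ its ancestors. The probability that $A^t$ is not full is at most $C\exp(-c2^{td})$. Take the smallest full $A^t$, and define $\w\varphi$ on $A^0$ by interpolating $\varphi$ at the lexicographically first point of each box of $A^t$. If no ancestor is full, set $\w\varphi=0$ on $A^0$. This has probability at most $Ce^{-cn}$ and contributes negligibly.

Let $\phi_t=\varphi-P_{A^t}\varphi$. When $A^t$ is the cube selected,
\[
\|\varphi-\w\varphi\|_{L_2(A^0)}^2\le2\|\phi_t\|^2_{L_2(A^t)}+\frac Cn\int_{A^t}\phi_t^2\,dN_\varphi.
\]
For $t\ge1$, this selection requires that $A^{t-1}$ is not full. Adding a point can only make that event less likely. By the Mecke formula, the expected contribution of the index $t$ is therefore at most $C\exp(-c2^{td})\|\phi_t\|_{L_2(A^t)}^2$. Each $A^t$ contains $2^{td}$ base cubes. Summing over $A^0$ and using Lemma \ref{approx}, we obtain the bound
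\[
C\sum_{t\ge0}\exp(-c2^{td})\,2^{td}\,(2^{td}/n)^{2\sigma}\le Cn^{-2\sigma}.\qedhere
\]
\end{proof}

\begin{lemma}\label{poly}
Let $d\ge3$ and let $x_0,x_1,x_2\in[0,1]^d$ be distinct. There are polynomials $P_{x_0;x_1}$ and $P_{x_0;x_1,x_2}$, equal to $1$ at $x_0$ and to $0$ at the other listed points, such that $\|P_{x_0;x_1}\|_*\le C/|x_0-x_1|$ and, for every $R>0$,
\[
\int_{|x_0-x_1|\vee|x_0-x_2|\le R}\|P_{x_0;x_1,x_2}\|_*^2\,dx_0\le CR^{d-5/2}.
\]
\end{lemma}

\begin{proof}
Take $P_{x_0;x_1}(x)=\langle x-x_1,x_0-x_1\rangle/|x_0-x_1|^2$. Let $x_*$ be the orthogonal projection of $x_0$ on the line through $x_1$ and $x_2$. For $P_{x_0;x_1,x_2}$, take whichever of $P_{x_0;x_*}$ (when $x_*\neq x_0$) and $P_{x_0;x_1}P_{x_0;x_2}$ has the smaller norm. Since $\min(A,A')^2\le A^{3/2}A'^{1/2}$,
\[
\|P_{x_0;x_1,x_2}\|_*^2\le C|x_0-x_*|^{-3/2}\big(|x_0-x_1|^{-1}+|x_0-x_2|^{-1}\big).
\]
We integrate the two terms in polar coordinates around $x_1$ and $x_2$ respectively. The angular integrals are finite because $3/2<d-1$, and the radial ones equal $CR^{d-5/2}$.
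\end{proof}

\end{document}
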